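\documentclass[preprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Universal Reservoir Computing with a Single Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single driven pendulum can act as a reservoir computer, but its ability has so far been established one benchmark at a time. Here we prove that it can be universal, and we determine exactly when. Let a pendulum with damping rate $k$ receive one of $M$ symbols in each clock cycle of length $T$. If $\ln M<kT$, a constant torque and a square pulse, both fixed independently of the task, allow a linear readout of the angle to approximate every fading-memory task to any accuracy. No reset, delay line or record of earlier cycles is needed. The error falls as a power of the number of samples when the memory of the task decays exponentially. If $\ln M\ge kT$, no drive with the echo state property is universal, even when the whole trajectory is available to the linear readout. The greatest input rate compatible with universality is thus set by dissipation alone. Real and vector-valued inputs are covered by sending their binary digits in sequence.
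\end{abstract}

\maketitle

How much a dynamical system can compute is an old question of nonlinear science \cite{shaw}. Reservoir Computing (RC) gives it a precise form: an input stream drives a fixed system, and only a linear readout is trained \cite{jaeger,maass}. The system need not have many components, since samples of one variable at different times can take the place of many nodes \cite{appeltant}. Mandal, Sinha and Shrimali \cite{mandal} took this idea to its limit. They showed numerically that the transients of one pendulum can fit a polynomial and infer a variable of the Lorenz system, and they realized the first task in the laboratory. Recent work has tested a single Josephson junction, which obeys the same equation \cite{baxevanis}, and has identified the memoryless functions that a sampled qubit can represent \cite{weiszmuller}.

The strongest guarantee one can ask of a reservoir is \emph{universality}, the ability to approximate every task with fading memory \cite{boyd}. It is usually proved for families of networks whose size grows with the accuracy \cite{grigoryeva,li,lanthaler}. There are also abstract reservoirs with finitely many outputs that are universal with a polynomial readout \cite{sugiura}. The closest physical result is due to Ehlers \emph{et al.} \cite{ehlers}, who proved universality for an atom in front of a mirror. Their theorem uses a growing number of linear field modes and places the nonlinearity in the readout.

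In this letter we prove that \emph{one fixed pendulum, with its two state variables and a linear readout, is universal}, and we find the exact input rate at which this ceases to be possible. The result holds for every natural frequency and every positive damping. The work is entirely analytical, and the proofs are given in the Appendix.

\medskip
\noindent{\bf Reservoir Dynamics:} \ The reservoir is the pendulum
\begin{equation}
\ddot x+k\dot x+\omega_0^2\sin x=f(t),\qquad k>0,\quad \omega_0>0. \label{pend}
\end{equation}
In each cycle of length $T$ it receives a symbol $u\in\{1,\dots,M\}$, where $M\ge2$. A \emph{drive} assigns to each symbol a bounded measurable waveform $f_u(t)$, $0\le t<T$. One cycle then acts on the phase plane $(x,\dot x)$ as a diffeomorphism $\Phi_u$. By Liouville's formula, $\Phi_u$ multiplies areas by $e^{-kT}$, whatever the waveform.

A reservoir must forget its initial condition. We say that a drive has the \emph{echo state property} if there is a nonempty bounded open set $U$ such that $\Phi_u(\overline U)\subset U$ for all $u$, and the diameter of the image of $\overline U$ after $m$ cycles tends to zero as $m\to\infty$, uniformly over the inputs. Each input history $\bm u=(u_0,u_{-1},\dots)$ then determines a unique response in $U$, which attracts every motion started in $U$. Errors below refer to this response.

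\medskip
\noindent{\bf Input Encoding:} \ Our construction uses amplitude encoding on top of a constant torque:
\begin{equation}
f_u(t)=\begin{cases} b+\eta u, & 0\le t<T/2,\\ b, & T/2\le t<T.\end{cases} \label{drive}
\end{equation}
The torque $b$ holds the pendulum at an angle $x_*$ below the horizontal. We specify it through a number $a\in(0,1)$ by
\begin{equation}
b=\omega_0^2\sin x_*,\qquad \cos x_*=\frac{a k^2}{(1+a)^2\omega_0^2},\qquad 0<x_*<\frac\pi2. \label{bias}
\end{equation}
Small deviations from $x_*$ decay at the two real rates $ak/(1+a)$ and $k/(1+a)$. For small $a$, nearly all the contraction acts along one direction.

\medskip
\noindent{\bf Reservoir State and Regression:} \ The angle is sampled at $N$ equally spaced times during the relaxation that follows the current pulse. The output is
\begin{equation}
\hat F(\bm u)=\sum_{r=0}^{N-1}w_r\,x(T/2+r\tau),\qquad \tau=\frac{T}{2N}. \label{readout}
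\end{equation}
Only the weights $w_r$ and the number $N$ are adapted to the task. The pendulum is never reset, and no samples are kept from earlier cycles.

\medskip
\noindent{\bf Machine Learning Tasks:} \ A task is a real function $F(\bm u)$ of the input history. Let $\osc_m(F)$ be the supremum of $|F(\bm u)-F(\bm v)|$ over histories that share their $m$ most recent symbols. The task has \emph{fading memory} if $\osc_m(F)\to0$. Such tasks are bounded, and we normalize them by $|F|\le1$. A drive is \emph{universal} if every such task can be approximated uniformly in $\bm u$, to any accuracy, by a linear combination of finitely many samples of $x$ and a constant.

\medskip
\noindent{\bf Results:} \ A universal drive with the echo state property exists if and only if
\begin{equation}
\ln M<kT. \label{threshold}
\end{equation}
Both directions hold in a quantitative form.

\medskip
\noindent{\bf Theorem.} \emph{Let $k,\omega_0,T>0$ and $M\ge2$.}

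\emph{(i) Suppose $\ln M<kT$. For almost every sufficiently small $a>0$, and then for every sufficiently small $\eta>0$, the drive (\ref{drive}) has the echo state property, and there is a constant $C>1$ for which the following holds. For every task with $|F|\le1$, every $m\ge1$, every $0<\varepsilon\le1/2$ and every}
\begin{equation}
N\ge C^m\,[\ln(1/\varepsilon)]^{13}, \label{samples}
\end{equation}
\emph{there are weights with $\sum_r|w_r|\le C^N$ such that}
\begin{equation}
\sup_{\bm u}|F(\bm u)-\hat F(\bm u)|\le\osc_m(F)+\varepsilon. \label{error}
\end{equation}

\emph{(ii) Suppose $\ln M\ge kT$. For every drive with the echo state property there is a task $F=\pm1$, depending on only two input symbols, on which every linear readout has worst-case error at least $1$. This remains true if the readout may use all earlier and later cycles.}

\medskip
Part (i) rests on two roles of the transient. First, the pulses write the input history into a Cantor set in the phase plane. Such coding is familiar from iterated function systems \cite{hutchinson}, recurrent networks \cite{hammer} and digital channels \cite{broomhead,sidorov}. The tilt (\ref{bias}) keeps the code unambiguous all the way to the threshold. Second, the relaxation expands the stored state into monomials, each decaying at its own rate. The main step of the proof is to show that enough of these monomials appear in the angle, with coefficients that are not too small. The readout then assembles polynomials from them. Part (ii) starts from a count of phase-space area, similar to the counts behind data-rate theorems in control \cite{tatikonda}.

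The exponential dependence on $m$ in Eq.~(\ref{samples}) is unavoidable. Any reservoir needs at least $M^m$ features to approximate all $\pm1$ tasks of the last $m$ symbols with error below $1$ (Appendix D). For tasks with $\osc_m(F)\le2e^{-\gamma m}$ for all $m$, take $\varepsilon=1/N$ and the largest $m$ allowed by Eq.~(\ref{samples}). The error is then $O(N^{-s})$ for some $s>0$. No set of $N$ features achieves a worst-case error below $e^{-\gamma}N^{-\gamma/\ln M}$ on this class. A power law is therefore the correct form, although the two exponents do not match.

The theorem also covers real inputs. Let $F$ be a fading-memory task on streams of vectors in $[0,1]^d$, that is, a continuous function on the compact product space of histories. By uniform continuity, $F$ is determined to any prescribed accuracy by the first $J$ binary digits of each component of the last $m_0$ vectors, for some $J$ and $m_0$. Send these digits in sequence with $M=2$ and $T>(\ln2)/k$, and read the output after the last digit of each vector. Part (i) applies with $m=m_0dJ$. Hence \emph{the same pendulum and the same two pulses approximate every fading-memory task in every input dimension}. The case $m_0=1$ gives every continuous non-temporal task.

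Sending digits cannot be replaced by a fixed analog encoding. If one real number is supplied per cycle, we may restrict it to $M\ge e^{kT}$ values and apply part (ii). In particular, concatenating the responses to earlier inputs, as in Ref.~\cite{mandal}, does not make an analog drive with the echo state property universal. For the damping $k=0.05$ used there, the limit (\ref{threshold}) is $k/\ln2\approx0.072$ bits per unit time.

\medskip
\noindent{\bf Performance in the Presence of Noise:} \ Suppose each sample is measured with an error of at most $\sigma$. The bound (\ref{error}) then increases by at most $\sigma C^N$, so $O(N)$ digits per sample suffice. High precision is also necessary. For the drive (\ref{drive}), some $\pm1$ tasks of the last $m$ symbols can be performed with error at most $1/2$ only if
\begin{equation}
\sum_r|w_r|\ge C^{-1}\exp\!\big(M^{m/2}/C\big), \label{weights}
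\end{equation}
however many samples are taken (Appendix D). At a fixed noise level, the guarantee for arbitrary tasks thus extends only to short memories.

\medskip
\noindent{\bf Comparison with Earlier Reservoirs:} \ Table~\ref{tab} compares the theorem with the closest results. The alternation of writing and measuring, and the separation of monomials by sums of decay rates, also appear in Ref.~\cite{ehlers}. There the number of modes equals the memory depth, the cycle lengthens with the accuracy, and the monomials are formed by taking powers of the measured signal. In return, that scheme accepts analog inputs directly. Here the dimension, the drive and the clock are all fixed, and the pendulum itself forms the monomials. To our knowledge, this is the first proof of universality for a single fixed oscillator with a linear readout.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|}
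\hline
Reservoir & Dimension & Readout & Guarantee\\ \hline
Pendulum \cite{mandal} & 2 & linear & benchmarks\\ \hline
Josephson junction \cite{baxevanis} & 2 & linear & benchmarks\\ \hline
Atom and mirror \cite{ehlers} & grows with memory & polynomial & universal, with rate\\ \hline
Pendulum, this work & 2 & linear & universal, with rate and threshold\\ \hline
\end{tabular}
\caption{Single-node reservoirs and what has been established for them.}
\label{tab}
\end{table}

\medskip
\noindent{\bf Conclusions:} \ A single pendulum can be a universal reservoir exactly when information arrives more slowly than phase-space area contracts. The natural frequency plays no part in this threshold. Since Eq.~(\ref{pend}) also describes a resistively and capacitively shunted Josephson junction, the same law holds for that model.

The theorem concerns what the readout can represent, and its constants are not optimized. The parameter $a$ is chosen outside a set of measure zero rather than given explicitly. For weak damping the operating point lies very close to the horizontal, so strongly damped devices are the more natural setting. The best convergence exponent and the effect of noise in the torque remain open.

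\newpage
\begin{center}{\Large\bf Appendix}\end{center}

Below, $C$ denotes a large constant that may change from line to line. It may depend on $k,\omega_0,T,M,a,\eta$, but not on the task or on $m,n,N,\varepsilon$.

\section*{A. Storage of the Input History}

Assume $\ln M<kT$. Choose $a_0\in(0,1)$ so that, for $0<a<a_0$, Eq.~(\ref{bias}) has a solution and $kT/(1+a)>\ln M$. In Appendices A--C we measure time in units of $(1+a)/k$ and rescale $T$ and $\eta$ accordingly, so that $T>\ln M$. Between pulses, $y=x-x_*$ obeys
\begin{equation}
\ddot y+(1+a)\dot y+ay=R(y),\qquad R(y)=a(y-\sin y)+S(1-\cos y), \label{free}
\end{equation}
where $S>0$ is given by
\begin{equation}
S^2=(\omega_0/k)^4(1+a)^4-a^2. \label{S}
\end{equation}
During a pulse, $\eta u$ is added to the right side.

\subsection*{1. Linearizing coordinates}

Poincar\'e's theorem \cite{arnold} states that an analytic vector field is analytically linearizable near an equilibrium if its eigenvalues are nonresonant and their convex hull excludes zero. The eigenvalues here are $-a$ and $-1$, so it applies for irrational $a$. There are thus real analytic local coordinates $(\xi,\zeta)$ in which Eq.~(\ref{free}) reads $\dot\xi=-a\xi$, $\dot\zeta=-\zeta$, and
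\begin{equation}
x=\sum_{p,q\ge0}c_{pq}\,\xi^p\zeta^q,\qquad c_{00}=x_*,\quad c_{10}=c_{01}=1. \label{series}
\end{equation}
The series converges absolutely for $|\xi|,|\zeta|\le r_0$, with some $r_0>0$. This is the Koopman mode expansion of the angle \cite{mauroy}. Its $(p,q)$ term decays at the rate $\Lambda_{pq}=pa+q$. For $p+q\ge2$ the coefficients are determined recursively by
\begin{equation}
D_{pq}\,c_{pq}=[R(y)]_{pq},\qquad D_{pq}=(\Lambda_{pq}-a)(\Lambda_{pq}-1), \label{rec}
\end{equation}
where $[\,\cdot\,]_{pq}$ denotes the coefficient of $\xi^p\zeta^q$.

\subsection*{2. Separation of histories}

Let $\Psi_u$ be the map from the end of one pulse to the end of the next pulse, which carries the symbol $u$. To first order, a force $f$ adds $f/(1-a)$ to $\dot\xi$ and $-f/(1-a)$ to $\dot\zeta$. Introduce the scaled coordinates
\[
X=\frac{a(1-a)\,\xi}{\eta(1-e^{-aT/2})},\qquad Y=-\frac{(1-a)\,\zeta}{\eta(1-e^{-T/2})}.
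\]
The flow is smooth in the state and in the force. Hence, as $\eta\to0$, $\Psi_u$ converges in $C^1$ on bounded sets to
\[
(X,Y)\mapsto(\lambda X+u,\ \mu Y+u),\qquad \lambda=e^{-aT},\quad \mu=e^{-T}<1/M.
\]
For $0<\kappa<1/2$ consider the rectangle
\[
B=\Big[\frac1{1-\lambda}-\kappa,\ \frac M{1-\lambda}+\kappa\Big]\times\Big[\frac1{1-\mu}-\kappa,\ \frac M{1-\mu}+\kappa\Big],
\]
on which $Y>1/2$. Each limiting map sends $B$ into its interior. The image has height $\mu(M-1)/(1-\mu)+2\mu\kappa$. Since $\mu M<1$, we may fix $\kappa$ so that this height is less than $1$. The $M$ images are then disjoint.

For all small $\eta$ the maps $\Psi_u$ also send $B$ into its interior and have disjoint images. Because $B$ is convex, they further satisfy
\[
\tfrac{\mu}{2}|z-z'|\le|\Psi_u(z)-\Psi_u(z')|\le\tfrac{1+\lambda}{2}|z-z'|,\qquad z,z'\in B.
\]
Fix such an $\eta$, small enough that $|\xi|,|\zeta|\le r_0/2$ on $B$. The upper bound gives the echo state property, with $U$ the image of the interior of $B$ after half a cycle of relaxation.

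Let $z(\bm u)\in B$ be the state at the end of the current pulse. If the most recent difference between two histories is at lag $j$, their states $j$ cycles ago lay in different sets $\Psi_u(B)$. The lower bound therefore gives
\begin{equation}
|z(\bm u)-z(\bm v)|\ge C^{-m}\quad\text{if $\bm u,\bm v$ differ among their last $m$ symbols.} \label{gap}
\end{equation}

\section*{B. Nonlinear Content of the Transient}

\noindent{\bf Lemma 1.} \emph{For every $\omega_0/k>0$ and almost every $a\in(0,a_0)$ there is a constant $C$ such that}
\begin{equation}
|c_{pq}|\ge\exp[-C(p+q)^4]\qquad\text{\emph{for all }}q>p\ge0. \label{coef}
\end{equation}

The proof continues $c_{pq}$ as a function of $a$ to the unphysical value $a=-1$. There the ratio $\omega_0/k$ drops out, and the leading singularity can be computed. Write $n=p+q$. Since $c_{01}=1$, we may assume $n\ge2$.

\subsection*{1. Algebraic structure}

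In $R$, odd powers of $y$ carry the factor $a$ and even powers carry the factor $S$. By induction on Eq.~(\ref{rec}), $c_{pq}$ is a finite sum of terms, each a rational number times $a^rS^s$ divided by $r+s$ factors $D_{p'q'}$. Here $r+s\le n-1$, $s\equiv n-1\pmod 2$ and $2\le p'+q'\le n$.

Let $\Pi_n$ be the product of all $D_{p'q'}$ with $2\le p'+q'\le n$. It is a product of $O(n^2)$ nonzero factors of degree at most one in $a$, with integer coefficients. Let $s_0\in\{0,1\}$ be the parity of $n-1$. By Eq.~(\ref{S}),
\begin{equation}
P_{pq}(a)=\Pi_n^{\,n-1}\,c_{pq}/S^{s_0} \label{P}
\end{equation}
is a polynomial in $a$ of degree $O(n^3)$.

\subsection*{2. The pole at $a=-1$}

Put $h=1+a$, and take the branch of $S$ that is holomorphic near $h=0$ with $S=i$ there. At $h=0$, Eq.~(\ref{free}) becomes $\ddot y=i(1-e^{iy})$. In terms of $V=iy$, this is the Toda-type equation $\ddot V=e^V-1$.

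Define linear coordinates by $y=v_1+v_2$, $\dot y=-av_1-v_2$, and apply the formal Poincar\'e--Dulac procedure \cite{arnold}. Removing the monomial $v_1^pv_2^q$ from the first or second equation requires division by $\Lambda_{pq}-a$ or $\Lambda_{pq}-1$. At $h=0$ these equal $q-p+1$ and $q-p-1$. We remove only those monomials whose divisor is nonzero at $h=0$. This gives formal coordinates $z_1,z_2$, equal to $v_1,v_2$ to first order, with
\[
\dot z_1=-z_1[a+A_1(I)],\qquad \dot z_2=-z_2[1+A_2(I)],\qquad y=\sum H_{pq}z_1^pz_2^q,
\]
where $I=z_1z_2$ and $A_1(0)=A_2(0)=0$. Every coefficient of $A_1$, $A_2$ and $H$ is holomorphic at $h=0$.

At $h=0$ the energy $\dot y^2/2+e^{iy}-1-iy=-2z_1z_2+\cdots$ is conserved. The time derivative of a monomial is that monomial times a series in $I$. Hence the part of the energy made of powers of $I$ is conserved by itself. This part is $-2I+O(I^2)$, so $\dot I=0$ at $h=0$. Thus $A_1+A_2$ is divisible by $h$, and
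\[
\dot I=-hI\,[1+A_3(I)],\qquad A_3(0)=0,
\]
with coefficients again holomorphic at $h=0$.

We can now linearize explicitly. Let $Z=\xi\zeta$, so that $\dot Z=-hZ$. The equation $Z\,dI/dZ=I[1+A_3(I)]$ has a formal solution $I(Z)=Z+O(Z^2)$. Its coefficients are holomorphic at $h=0$, because the divisors that occur are positive integers. Write $A_2(I(Z))=\sum_{r\ge1}\beta_rZ^r$. The normal form is then solved by
\[
z_2=\zeta\exp\Big(\sum_{r\ge1}\frac{\beta_rZ^r}{rh}\Big),\qquad z_1=\frac{I(Z)}{z_2}.
\]
The resulting series for $y$ begins with $\xi+\zeta$ and satisfies Eq.~(\ref{rec}). It therefore coincides with $x-x_*$ in Eq.~(\ref{series}). For $\nu=q-p\ge1$, it follows that $c_{pq}$ is the coefficient of $Z^p$ in
\[
\Big(\sum_{r\ge0}H_{r,r+\nu}\,I(Z)^r\Big)\exp\Big(\nu\sum_{r\ge1}\frac{\beta_rZ^r}{rh}\Big).
\]
In particular $c_{0\nu}=H_{0\nu}$. Each factor $1/h$ comes with at least one factor $Z$, so
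\begin{equation}
\lim_{h\to0}h^pc_{pq}=\Big[c_{0\nu}\,\frac{(\nu\beta_1)^p}{p!}\Big]_{h=0}. \label{pole}
\end{equation}

It remains to evaluate the two constants. At $h=0$, Eq.~(\ref{rec}) gives $c_{02}=i/6$ and $c_{11}=-i$. Hence
\[
[R]_{12}=S(c_{02}+c_{11})+\frac a2=\frac56-\frac12=\frac13 .
\]
Since $D_{12}=2h$, Eq.~(\ref{pole}) with $p=\nu=1$ yields $\beta_1=1/6$ at $h=0$.

Next set $\xi=0$ and $h=0$, and write $V=\sum_{\nu\ge1}\gamma_\nu(i\zeta)^\nu$. Then $\gamma_1=1$, and $(\nu^2-1)\gamma_\nu$ is the coefficient of $(i\zeta)^\nu$ in $e^V-1-V$. All contributions to this coefficient are positive. Keeping only one of them gives $\gamma_\nu\ge\gamma_{\nu-1}/(2\nu^2)$, and so $|c_{0\nu}|=\gamma_\nu\ge2^{-\nu}(\nu!)^{-2}$. The limit (\ref{pole}) is therefore nonzero, with modulus at least $e^{-Cn^2}$.

\subsection*{3. Return to physical parameters}

The lowest nonzero Taylor coefficient of $\Pi_n$ at $h=0$ is an integer, and $|S|=1$ there. By Eqs.~(\ref{P}) and (\ref{pole}), we can write
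\[
P_{pq}=K_{pq}\,h^r\prod_j(1-h/h_j),\qquad |K_{pq}|\ge e^{-Cn^2},
\]
with $r\ge0$ and $O(n^3)$ nonzero complex roots $h_j$. Physical values of $h$ lie in $(1,2)$. If such an $h$ satisfies $|h-h_j|\ge n^{-6}$, then
\[
|1-h/h_j|\ge\frac{|h-h_j|}{|h-h_j|+2}\ge\frac{n^{-6}}3 .
\]
For a given $n$ there are at most $n$ pairs $(p,q)$. The real $h$ within $n^{-6}$ of any of their roots thus form a set of measure $O(n^{-2})$. By the Borel--Cantelli lemma, almost every $a$ lies in only finitely many of these sets. For such $a$ and all large $n$, we have $|P_{pq}(a)|\ge\exp(-Cn^3\ln n)$.

Each factor of $\Pi_n$ has modulus at most $n$ for $0<a<1$, so $|\Pi_n|^{n-1}\le\exp(Cn^3\ln n)$. Equation (\ref{P}) now gives Eq.~(\ref{coef}) for large $n$. Discarding the countably many roots of the $P_{pq}$ and enlarging $C$ covers the remaining $n$. \hfill$\square$

\section*{C. Construction of the Readout}

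Fix $a$ as in Lemma 1. By the Borel--Cantelli lemma again, we may also assume
\begin{equation}
|pa+q|\ge C^{-1}p^{-2}\qquad\text{for all integers $p\neq0$ and $q$.} \label{dio}
\end{equation}
In particular $a$ is irrational. Fix $\eta$ as in Appendix A. Let $F_m(\bm u)$ be the value of $F$ after all but the last $m$ symbols are replaced by $1$, so that $|F-F_m|\le\osc_m(F)$.

\subsection*{1. From the task to a polynomial}

\noindent{\bf Lemma 2.} \emph{For $n\ge5$ there is a polynomial $G=\sum G_{pq}\xi^p\zeta^q$, containing only terms with $q>p$ and $p+q\le n$, such that}
\[
\sum|G_{pq}|\le C^n,\qquad \sup_{\bm u}|G(z(\bm u))-F_m(\bm u)|\le C\exp(-n/C^m).
\]

\noindent\emph{Proof.} Use the coordinates $W=(Y,XY)$, which are bi-Lipschitz on $B$ since $Y>1/2$. By Eq.~(\ref{gap}), there is a $\delta=C^{-m}$ such that histories differing among their last $m$ symbols give points $W(\bm u)$ at least $3\delta$ apart. Define $\Theta$ to equal $F_m(\bm u)$ on the disc of radius $\delta$ about each $W(\bm u)$, and zero elsewhere. This is consistent, $|\Theta|\le1$, and the support of $\Theta$ lies in a fixed disc of diameter $L$.

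With $\ell=\lfloor n/5\rfloor$, convolve $\Theta$ with Landau's kernel:
\[
G_1(W)=\frac{\ell+1}{\pi L^2}\int\Theta(W')\Big(1-\frac{|W-W'|^2}{L^2}\Big)^{\ell}d^2W'.
\]
This is a polynomial of degree at most $2\ell$ whose coefficients have absolute sum at most $C^\ell$. The kernel has mass $1$ within radius $L$, and mass $(1-\delta^2/L^2)^{\ell+1}$ between the radii $\delta$ and $L$. At each point $W(\bm u)$ we thus have $|G_1|\le1$ and $|G_1-F_m|\le2e^{-\ell\delta^2/L^2}$.

Let $Y_{\max}$ be the largest value of $Y$ on $B$, and put
\[
G=\big[1-(1-Y/Y_{\max})^\ell\big]\,G_1(Y,XY).
\]
The bracket differs from $1$ by at most $e^{-\ell/C}$ on $B$. It is divisible by $Y$, so every monomial $X^pY^q$ of $G$ has $q>p$. The degree is at most $5\ell$. Since $X$ and $Y$ are fixed multiples of $\xi$ and $\zeta$, the lemma follows. \hfill$\square$

\subsection*{2. Selecting one monomial}

Associate with the weights the polynomial $\mathcal W(t)=\sum_{r<N}w_rt^r$. Equations (\ref{readout}) and (\ref{series}) give
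\begin{equation}
\hat F=\sum_{p,q\ge0}c_{pq}\,\mathcal W\big(e^{-\Lambda_{pq}\tau}\big)\,\xi^p\zeta^q, \label{filter}
\end{equation}
where $(\xi,\zeta)$ is the state at the end of the pulse.

Fix $(p,q)$ with $q>p$ and $p+q\le n$, so that $1\le\Lambda_{pq}\le n$. Every other rate, including $\Lambda_{00}=0$, differs from $\Lambda_{pq}$ by at least $C^{-1}n^{-2}$. This is clear if $\Lambda_{p'q'}\ge n+1$ or $p'=p$. Otherwise $0<|p-p'|\le(n+1)/a$, and Eq.~(\ref{dio}) applies.

Assume $2(n+1)\tau\le1$, and define the increasing function $\phi(\Lambda)=\arccos e^{-\Lambda\tau}\in[0,\pi/2)$. For $0<\Lambda\le n+1$,
\[
\phi'(\Lambda)=\frac{\tau}{\sqrt{e^{2\Lambda\tau}-1}}\ge\frac12\sqrt{\frac{\tau}{n+1}} .
\]
The angle $\phi_0=\phi(\Lambda_{pq})$ is therefore separated from the angle of every other rate by at least
\[
\Delta=C^{-1}n^{-5/2}N^{-1/2}.
\]
In particular $\phi_0\ge\Delta$.

Let $\mathcal T$ be the Chebyshev polynomial of degree $2N-2$, and consider the Dolph window \cite{dolph}
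\[
\mathcal D(\phi)=\frac{\mathcal T\big(\cos(\phi/2)/\cos(\Delta/2)\big)}{\mathcal T\big(1/\cos(\Delta/2)\big)} .
\]
It is an even trigonometric polynomial of degree $N-1$, with $\mathcal D(0)=1$ and $|\mathcal D|\le1$. For $\Delta\le|\phi|\le\pi$ the numerator has modulus at most $1$. The denominator is at least $\cosh[(N-1)\Delta]$, because $1/\cos t\ge\cosh t$ on $[0,\pi/2)$. Hence $|\mathcal D(\phi)|\le2e^{-(N-1)\Delta}$ in that range.

The formula
\[
\mathcal W_{pq}(\cos\phi)=\mathcal D(\phi-\phi_0)+\mathcal D(\phi+\phi_0)
\]
defines a real polynomial of degree less than $N$, bounded by $2$ on $[-1,1]$. Up to an error of at most $4e^{-(N-1)\Delta}$, it equals $1$ at $e^{-\Lambda_{pq}\tau}$ and $0$ at every other $e^{-\Lambda_{p'q'}\tau}$.

\subsection*{3. Proof of part (i)}

Choose the weights by
\[
\mathcal W=\sum_{q>p,\ p+q\le n}\frac{G_{pq}}{c_{pq}}\,\mathcal W_{pq}.
\]
Lemmas 1 and 2 give $\sum|G_{pq}/c_{pq}|\le e^{Cn^4}$. Also $\sum|c_{pq}\xi^p\zeta^q|\le C$ on $B$. Equation (\ref{filter}) then shows that, on $B$,
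\[
|\hat F-G|\le\exp\big(Cn^4-C^{-1}n^{-5/2}N^{1/2}\big).
\]
Take $n=\lfloor N^{1/13}/C_1\rfloor$. If the constant $C_1$ is large enough, the right side is at most $e^{-n}$. The conditions $n\ge5$ and $2(n+1)\tau\le1$ hold once $N$ exceeds a constant. Combining this with Lemma 2,
\[
|F-\hat F|\le\osc_m(F)+C\exp(-n/C^m).
\]
After enlarging the constant in Eq.~(\ref{samples}), this gives Eq.~(\ref{error}).

Finally, $|\mathcal W|\le2e^{Cn^4}$ on $[-1,1]$. Bernstein's inequality bounds $|\mathcal W|$ on the unit circle by $(1+\sqrt2)^{N-1}$ times this quantity, and Cauchy's estimate gives the same bound for each $|w_r|$. Since $n^4\le N$, we obtain $\sum|w_r|\le C^N$. \hfill$\square$

\section*{D. Limits of the Reservoir}

\subsection*{1. Proof of part (ii)}

We return to the original units. Take any drive with the echo state property, and let $s(\bm u)$ be the state at the end of the cycle carrying $u_0$. The map $s$ is continuous on the compact space of histories, so its range $K\subset U$ is compact. We first show that $s$ is not injective when $\ln M\ge kT$.

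Put $U_0=U$ and $U_{m+1}=\bigcup_u\Phi_u(U_m)$. These sets are bounded and open, and $\overline U_{m+1}\subset U_m$. The open set $U_m\setminus\overline U_{m+1}$ is nonempty, since otherwise $U_m$ would be both open and compact. The areas therefore satisfy $|U_{m+1}|<|U_m|$.

Suppose $s$ were injective. The compact sets $\Phi_u(K)$ would then be disjoint. Each image of $U$ after $m$ cycles contains a point of $K$, and its diameter tends to zero. Hence $U_m$ lies in an arbitrarily small neighborhood of $K$ for large $m$, and the sets $\Phi_u(U_m)$ are disjoint too. This gives
\[
|U_{m+1}|=Me^{-kT}|U_m|\ge|U_m|,
\]
a contradiction.

So there are two distinct histories $\bm v,\bm v'$ that lead to the same state. Use them as the inputs up to cycle $-1$, and let $j\ge1$ be a lag with $v_{-j}\ne v'_{-j}$. Follow each by a symbol $u_0\in\{1,2\}$ and then by a common future. The motion before cycle $0$ does not depend on $u_0$. The motion from cycle $0$ onward does not depend on the choice between $\bm v$ and $\bm v'$. A linear readout is a sum of contributions from these two parts of the motion, so
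\[
\hat F(1,\bm v)-\hat F(2,\bm v)-\hat F(1,\bm v')+\hat F(2,\bm v')=0 .
\]
Take $F=\chi(u_0)\chi'(u_{-j})$, where $\chi$ and $\chi'$ take the values $\pm1$, with $\chi(1)=\chi'(v_{-j})=1$ and $\chi(2)=\chi'(v'_{-j})=-1$. The same combination of values of $F$ equals $4$. At least one of the four errors is therefore at least $1$. \hfill$\square$

The argument applies unchanged to any reservoir in $\mathbb R^D$ whose cycle maps are diffeomorphisms with Jacobian determinant at least $e^{-kT}$. Its second half also applies to a reservoir that is reset after every input, since all histories then lead to the same state.

\subsection*{2. Number of samples and size of the weights}

Choose one history $\bm u^{(1)},\dots,\bm u^{(M^m)}$ for each word of length $m$. Given fewer than $M^m$ features, there is a real vector $\theta$ with $\sum_j|\theta_j|=1$ that is orthogonal to all of them on these histories. Define a $\pm1$ task of the last $m$ symbols by $F(\bm u^{(j)})=\operatorname{sign}\theta_j$, taking $+1$ when $\theta_j=0$. Every linear combination $\hat F$ of the features satisfies
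\[
\sum_j\theta_j\big[F(\bm u^{(j)})-\hat F(\bm u^{(j)})\big]=1,
\]
so its worst-case error is at least $1$. Given $N$ features, apply this with the least $m$ such that $M^m>N$. The task $e^{-\gamma m}F$ has $\osc_j\le2e^{-\gamma j}$ for every $j$, and its error is at least $e^{-\gamma}N^{-\gamma/\ln M}$.

For Eq.~(\ref{weights}), put $n=\lfloor M^{m/2}\rfloor$. There are $n(n+1)/2<M^m$ monomials $\xi^p\zeta^q$ of degree less than $n$. Choose $\theta$ orthogonal to them, and define $F$ as before. Since $|\xi|,|\zeta|\le r_0/2$ on $B$, each sample of the relaxation differs from a combination of these monomials by at most $C2^{-n}$. If the readout has error at most $1/2$, then
\[
\frac12\le\sum_j\theta_j\hat F(\bm u^{(j)})\le C\,2^{-n}\sum_r|w_r|,
\]
which proves Eq.~(\ref{weights}). \hfill$\square$

\end{document}
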